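\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pole}{\mathbf{e}}
\newcommand{\Prob}{\mathrm{Prob}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\par{\em Proof:}}{$\quad\Box$\par\medskip}

\begin{document}
\title{\bf Symmetrization of linear statistics and monotone correlations
in log-gases with $\beta\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isoperimetric problem for the circular $\beta$ ensemble and for
the Coulomb gas on the sphere when $0<\beta\leq1$. For any number of particles,
arcs and caps are the only sets of given measure which minimize the gap
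probability, and symmetric decreasing rearrangement lowers every linear
statistic in the convex order.

In the same range the pair correlation function increases with the distance,
and the density of the gas with a Gaussian weight is unimodal. In one
dimension the convex order inequality and both monotonicity statements fail
for every $\beta>1$. The inequalities on the circle and the sphere pass to the
bulk limits, among them the $\mathrm{Sine}_\beta$ process.
\end{abstract}

\section{Introduction}

Let $X$ be the line $\R$, the plane $\C$, the unit circle $\Sp^1$ or the unit
sphere $\Sp^2$. Write $|x-y|$ for the Euclidean distance and $dx$ for length or
area. A log-gas of $n\geq2$ particles on $X$ at inverse temperature $\beta>0$
has the probability density
\begin{equation}\label{P}
\textsf{P}(x_1,\dots,x_n)=\frac{1}{n!\,D_n[w]}
\prod_{1\leq j<k\leq n}|x_j-x_k|^{\beta}\prod_{l=1}^n w(x_l),
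\end{equation}
where the weight $w\geq0$ is bounded and such that
\begin{equation}
D_n[w]:=\frac1{n!}\int_{X^n}\prod_{1\leq j<k\leq n}|x_j-x_k|^{\beta}
\prod_{l=1}^n w(x_l)\,dx_l
\end{equation}
is positive and finite. The choice $w=1$ gives the circular $\beta$ ensemble on
$\Sp^1$ and the one-component plasma on $\Sp^2$. A Gaussian weight gives the
Gaussian $\beta$ ensemble on $\R$ and the one-component plasma on $\C$. The
correlation functions are
\begin{equation}
\rho_k(x_1,\dots,x_k):=\frac{n!}{(n-k)!}\int_{X^{n-k}}
\textsf{P}(x_1,\dots,x_n)\,dx_{k+1}\cdots dx_n .
\end{equation}
To a bounded measurable real function $g$ we attach the linear statistic
\begin{equation}
N(g):=\sum_{j=1}^n g(x_j),
\end{equation}
with generating function $\E\,e^{\lambda N(g)}=D_n[we^{\lambda g}]/D_n[w]$.
When $g$ is the indicator of a set $J$ we write $N(J)$, and
$\Prob(N(J)=0)$ is the gap probability of $J$.

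We consider two questions. The first is isoperimetric: if $w=1$, which set of
given measure is least likely to be empty, and in which does the number of
particles fluctuate least? For $\beta=2$ the law of $N(J)$ is determined by the
eigenvalues of a Toeplitz operator. On the circle and the line, Abreu and
Speckbacher \cite{AS} showed that intervals maximize the largest eigenvalue,
which settled a conjecture of Donoho and Stark. On the plane and the sphere,
Abreu \cite{Ab1,Ab2} showed that discs maximize all partial sums of the
eigenvalues, and this answers the question for $\beta=2$ in two dimensions.
No such operator is available for general $\beta$. The classical rearrangement
inequalities cover the case $n=2$ \cite{BT}. For $n>2$ they need a pair factor
which decreases with the distance \cite{BS,Mor}, whereas the factor in
\eqref{P} increases.

The second question is whether the correlations are monotone at high
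temperature. For the two-dimensional plasma, Jancovici's expansion about
$\beta=2$ \cite{Jan} and the simulations in \cite{CLWH} suggest that the pair
correlation is monotone up to $\beta=2$ and oscillates beyond. The
corresponding change in the density near the edge is studied in \cite{CFTW}.
Boursier and Lebl\'e \cite{BL} recently proved exponential decay of
correlations for $\beta\leq2$. In one dimension, Qu and Valk\'o \cite{QV}
represented the pair correlation of $\mathrm{Sine}_\beta$ through a diffusion,
and Assiotis \cite{Ass} found its leading behavior at infinity, which does not
oscillate when $\beta<2$. These results do not give monotonicity.

Here both questions are answered for $0<\beta\leq1$ and every $n$. On $\Sp^1$
or $\Sp^2$ fix a pole $\pole$. Let $g^*$ be the function which has the same
distribution as $g$ and is nonincreasing in the distance from $\pole$. For
$w=1$ we prove that
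\begin{equation}\label{cx}
\E\,\psi(N(g^*))\leq\E\,\psi(N(g))\qquad\text{for every convex }\psi:\R\to\R .
\end{equation}
In particular, if $J^*$ is an arc or a cap with the same measure as $J$, then
\begin{equation}\label{gap}
\Prob(N(J^*)=0)\leq\Prob(N(J)=0),\qquad
\operatorname{Var}N(J^*)\leq\operatorname{Var}N(J),
\end{equation}
and we determine the cases of equality. We also prove that $\rho_2(x,y)$ is a
strictly increasing function of $|x-y|$, and that for a Gaussian weight
$\rho_1$ decreases away from the origin. As far as we know these statements are
new, except for what can be read off from the explicit one-dimensional formulas
at $\beta=1$. In one dimension the bound $\beta\leq1$ is best possible for
\eqref{cx} and for the two monotonicity statements. In two dimensions we do not
reach the expected threshold $\beta=2$.

The method is to fold $X$ along a mirror. Once the folded positions are given,
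all that remains of each particle is a spin $\pm1$ which records its side of the
mirror. These spins form an Ising antiferromagnet on the complete graph, to
which the usual ferromagnetic inequalities do not apply. However, they also
form a lattice Coulomb gas in a disc with a conducting wall, at the doubled
inverse temperature $2\beta$. When $2\beta\leq2$ the partition function of that
gas has a zero-free property of Lee--Yang type, and a theorem of Borcea,
Br\"and\'en and Liggett \cite{BBL} then makes the spins negatively associated.
Zero-free theorems for gases on the line follow from work of Purbhoo \cite{Pur}
when $\beta=1$, and were obtained by Nikeghbali \cite{Nik} for every $\beta$ in
the case of counts in three consecutive intervals. The version for the disc
serves here only as a tool and we claim no priority for it. We prove it in
full.

That proof occupies section {\bf 2}. In section {\bf 3} we introduce the spins
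and derive two reflection inequalities. In section {\bf 4} these are turned
into the monotonicity and symmetrization theorems, after which we let
$n\to\infty$ and examine $\beta>1$.

\section{Rational functions and a zero-free polynomial}

Let $u=(u_1,\dots,u_m)$ be distinct points of the open unit disc $\D$, and put
\begin{equation}\label{bp}
b_j(z):=\frac{z-u_j}{1-\bar u_jz},\qquad
p_j(z):=\frac{b_j'(z)}{b_j(z)}=\frac{1-|u_j|^2}{(z-u_j)(1-\bar u_jz)} .
\end{equation}
For $j\neq k$ the pseudo-hyperbolic distance and the Green function are
\begin{equation}\label{dG}
d_{jk}:=|b_j(u_k)|\in(0,1),\qquad G_{jk}:=-\ln d_{jk}.
\end{equation}
Both are symmetric in $j,k$ and invariant under the automorphisms of $\D$. For
a real symmetric $m\times m$ matrix $S$ with zero diagonal we define
\begin{equation}
E_S(u):=\sum_{j<k}S_{jk}G_{jk},\qquad
Q_S(z):=\sum_{j<k}S_{jk}\,p_j(z)p_k(z),
\end{equation}
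and we write $\|Q\|:=\frac1{2\pi}\int_\D|Q|\,dA$, where $dA$ is area.

The first two lemmas control the energy $E_S$ by its gradient. They adapt to
the disc a computation known from high-energy string scattering, where the
saddle point equations say that a vector of rational functions is null
\cite{GM}.

\begin{lemma}\label{Lres}
If $u$ is a critical point of $E_S$, then $Q_S$ vanishes identically.
\end{lemma}

\begin{pf}
Since $S$ has zero diagonal, the only singularities of $Q_S$ in the closed disc
are at most simple poles at the $u_j$. The residues are
\[
\sum_{k\neq j}S_{jk}\,p_k(u_j)=-2\,\frac{\partial E_S}{\partial u_j}=0 .
\]
On $|z|=1$ the function $zp_j(z)=(1-|u_j|^2)/|z-u_j|^2$ is real. Thus
$z^2Q_S(z)$ is analytic in the closed disc and real on its boundary. It is
therefore constant, and it vanishes at $z=0$.
\end{pf}

\begin{lemma}\label{Lsig}
If $S$ has at most one positive eigenvalue, counted with multiplicity, then
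$E_S(u)\leq\|Q_S\|$.
\end{lemma}

\begin{pf}
The function $\ln|b_k|$ vanishes on the unit circle and its Laplacian is
$2\pi\delta_{u_k}$. For $j\ne k$, Green's formula gives
\begin{equation}\label{green}
\int_\D\Re(p_j\bar p_k)\,dA=\int_\D\nabla\ln|b_j|\cdot\nabla\ln|b_k|\,dA
=2\pi G_{jk}.
\end{equation}
Fix $z$ and write $(p_1(z),\dots,p_m(z))=v_1+iv_2$ with $v_1,v_2\in\R^m$. Let
$\nu_1\geq\nu_2$ be the eigenvalues of the $2\times2$ matrix $(v_r^TSv_t)$. Then
\[
2\sum_{j<k}S_{jk}\Re(p_j\bar p_k)=v_1^TSv_1+v_2^TSv_2=\nu_1+\nu_2,
\]
\[
2|Q_S(z)|=|v_1^TSv_1-v_2^TSv_2+2i\,v_1^TSv_2|=\nu_1-\nu_2 .
\]
We have $\nu_2\leq0$, since otherwise $S$ would be positive definite on a plane.
So the first expression is at most the second. Now integrate over $\D$ and use
\eqref{green}.
\end{pf}

We shall also need the size of a single term.

\begin{lemma}\label{Lest}
There is an absolute constant $C_0$ such that, for $j\neq k$,
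\begin{equation}
\|p_jp_k\|\leq C_0\,G_{jk}\,(1+|\ln G_{jk}|).
\end{equation}
\end{lemma}

\begin{pf}
Both sides are invariant under the automorphisms of $\D$. So we take $u_j=0$ and
$u_k=d=d_{jk}$, and then
\[
p_jp_k=\frac{1-d^2}{z(z-d)(1-dz)} .
\]
Below $C$ stands for absolute constants, and we use
\[
\int_{|z|<2}\frac{dA}{|z|(|z|+\delta)}=2\pi\ln(1+2/\delta),\qquad\delta>0 .
\]
Suppose $d\leq1/2$. Then $|1-dz|\geq1/2$. If $r$ is the smaller of $|z|$ and
$|z-d|$, the larger is at least $(r+d)/3$. Hence
$\|p_jp_k\|\leq C\ln(1+2/d)\leq CG_{jk}$.

Suppose $d\geq1/2$. For $|z|\leq1/4$ we have $|p_jp_k|\leq C(1-d)/|z|$. In the
rest of $\D$ the inequality $|1-dz|\geq\max(|z-d|,1-d)$ gives
\[
|p_jp_k|\leq\frac{C(1-d)}{|z-d|\,(|z-d|+1-d)} .
\]
Hence $\|p_jp_k\|\leq C(1-d)\ln(1+2/(1-d))$. This is the required bound,
because $1-d\leq G_{jk}\leq2(1-d)$.
\end{pf}

With these three lemmas a zero of the partition function can be followed up to
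the determinantal value of the exponent, where there is none.

\begin{theorem}\label{Tstable}
For $0<\gamma\leq2$ the polynomial
\begin{equation}\label{F}
F(z_1,\dots,z_m):=\sum_{I\subset\{1,\dots,m\}}\;
\prod_{\substack{j,k\in I\\ j<k}}d_{jk}^{\,\gamma}\;\prod_{j\in I}z_j
\end{equation}
does not vanish when $\Im z_j>0$ for all $j$.
\end{theorem}

\begin{pf}
First let $\gamma=2$. By Cauchy's determinant, the coefficients of $F$ are the
principal minors of the Hermitian matrix
\[
A_{jk}=\frac{\sqrt{(1-|u_j|^2)(1-|u_k|^2)}}{1-u_j\bar u_k}.
\]
So $F=\det Z\,\det(Z^{-1}+A)$ with $Z=\operatorname{diag}(z_j)$. The imaginary
part of $Z^{-1}+A$ is negative definite, and therefore $F\neq0$.

For general $\gamma$ we use induction on $m$. For $m=1$ we have $F=1+z_1$. Let
$m\geq2$, and let $I_+,I_-$ be disjoint sets of indices, not both empty. Put
$z_j=0$ for $j\in I_-$ and take the coefficient of $\prod_{j\in I_+}z_j$ in $F$.
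We call the result a reduction of $F$. It is a positive multiple of the
polynomial \eqref{F} of the remaining points, with each variable multiplied by
a positive number. If no point remains it is a positive constant. By the
induction hypothesis, no reduction vanishes when its variables lie in the upper
half-plane.

Write $z_j=e^{\zeta_j}$, where $\zeta_j=\xi_j+i\eta_j$ and $0<\eta_j<\pi$, and
let $\partial_j=\partial/\partial\zeta_j$. Then
\begin{equation}\label{Fexp}
F=\sum_I\exp\Big(\sum_{j\in I}\zeta_j-\gamma\sum_{j,k\in I,\;j<k}G_{jk}\Big).
\end{equation}
Suppose the theorem fails for some $\gamma_0\in(0,2)$. Let $\mathcal Z$ be the
set of all $(\gamma,u,\zeta)$ with $\gamma_0\leq\gamma\leq2$ at which $F=0$. It
is not empty. Fix $K>3C_0/\gamma_0$ and consider
\begin{equation}
\Phi:=\sum_{j}\frac1{\sin\eta_j}+e^{-K\gamma}\,\Omega(u),\qquad
\Omega(u):=\sum_{j<k}\big(1+\ln^2G_{jk}\big).
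\end{equation}

We claim that $\Phi$ attains its infimum on $\mathcal Z$. Take a minimizing
sequence. By invariance we may assume $u_1=0$ along it. Since $\Phi$ is bounded,
the $d_{jk}$ stay in a compact subset of $(0,1)$ and the $\eta_j$ in a compact
subset of $(0,\pi)$. Along a subsequence, then, $\gamma$ and the $\eta_j$
converge, the $u_j$ converge to distinct points of $\D$, and each $\xi_j$
converges in $[-\infty,\infty]$. Let $I_\pm$ be the set of $j$ with
$\xi_j\to\pm\infty$. If these sets were not both empty, the limit of the
equation $F/\prod_{j\in I_+}z_j=0$ would give a zero of a reduction. So they are
empty, and the claim follows.

From now on we work at a minimum point. There $\gamma<2$, by the first
paragraph. Also $\partial_mF\neq0$, since it is $z_m$ times a reduction. Hence
the equation $F=0$ determines $\zeta_m$ locally as a smooth function of the
other variables, and Lagrange's rule applies. It gives $\lambda\in\C$ such that
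$L:=\Phi-\Re(\lambda F)$ has the following properties:
\begin{itemize}
\item[(a)] its first derivatives in $\xi$, $\eta$ and $u$ vanish;
\item[(b)] $\partial L/\partial\gamma\geq0$, because $\gamma$ may be increased;
\item[(c)] its Hessian in $\zeta$ is nonnegative on the vectors
$\delta\in\C^m$ with $\sum_j\delta_j\partial_jF=0$.
\end{itemize}
Define
\begin{equation}
S_{jk}:=\Re(\lambda\,\partial_j\partial_kF).
\end{equation}
As $\Phi$ does not depend on $\xi$, (a) gives $\lambda\partial_jF=ic_j$ with
$c_j$ real. Since $\partial_j^2F=\partial_jF$, the diagonal of $S$ is zero. If
$\lambda\neq0$, then (c) applies to each real $\delta$ with
$\sum_jc_j\delta_j=0$ and gives $\delta^TS\delta\leq0$. If $\lambda=0$, then
$S=0$. In both cases $S$ has at most one positive eigenvalue.

Now regard $S$ as a constant matrix, and let $\nabla$ be the gradient in the
real and imaginary parts of $u$. From \eqref{Fexp},
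\[
-\Re\Big(\lambda\frac{\partial F}{\partial\gamma}\Big)=E_S(u),\qquad
-\nabla\Re(\lambda F)=\gamma\,\nabla E_S(u).
\]
Thus (b) says that $E_S(u)\geq Ke^{-K\gamma}\Omega$. By (a), $u$ is a critical
point of $E_{\gamma S+T}$, where $T$ is the constant matrix with zero diagonal
and
\[
T_{jk}:=2e^{-K\gamma}\,\frac{\ln G_{jk}}{G_{jk}},\qquad j\neq k,
\]
evaluated at the minimum point. Lemma \ref{Lres} gives $\gamma Q_S=-Q_T$. By
Lemmas \ref{Lsig} and \ref{Lest},
\[
Ke^{-K\gamma}\Omega\leq\frac{\|Q_T\|}{\gamma}
\leq\frac{2C_0e^{-K\gamma}}{\gamma_0}\sum_{j<k}|\ln G_{jk}|(1+|\ln G_{jk}|)
\leq\frac{3C_0}{\gamma_0}\,e^{-K\gamma}\Omega .
\]
This contradicts the choice of $K$.
\end{pf}

\section{Spin variables and reflection inequalities}

We return to the gas \eqref{P}. By a mirror we mean a point of $\R$, a line of
$\C$, a pair of antipodal points of $\Sp^1$ or a great circle of $\Sp^2$. Let
$\sigma$ be the reflection in a mirror and let $H$ be either of the two open
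halves into which the mirror cuts $X$. For $x\in H$ we write $x^{+1}=x$ and
$x^{-1}=\sigma x$.

Given distinct points $x_1,\dots,x_m$ of $H$, define a probability measure on
the spin configurations $s\in\{-1,1\}^m$ by
\begin{equation}\label{mu}
\mu_x(s)\;\propto\;\prod_{j<k}|x_j^{s_j}-x_k^{s_k}|^\beta,
\end{equation}
and denote its averages by $\langle\cdot\rangle_x$. Since $\sigma$ is an
isometry,
\begin{equation}\label{flip}
\mu_x(s)=\mu_x(-s).
\end{equation}
If $m=n$ and $w\circ\sigma=w$, then
\begin{equation}\label{fold}
\textsf{P}(x_1^{s_1},\dots,x_n^{s_n})=M(x)\,\mu_x(s),
\end{equation}
where $M(x)$, the sum of the left side over $s$, is a probability density on
$H^n$.

A probability measure on $\{0,1\}^m$ or $\{-1,1\}^m$ is negatively associated if
\begin{equation}\label{NA}
\langle f_1f_2\rangle\leq\langle f_1\rangle\langle f_2\rangle
\end{equation}
whenever $f_1,f_2$ are nondecreasing functions of disjoint sets of coordinates.
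The inequality is reversed if one of the two functions is nonincreasing. We use
the following result of Borcea, Br\"and\'en and Liggett
\cite[Theorem 4.9]{BBL}: {\em if the generating polynomial
$\langle\prod_jz_j^{\epsilon_j}\rangle$ of a random vector
$\epsilon\in\{0,1\}^m$ has no zero with $\Im z_j>0$ for all $j$, then the law of
$\epsilon$ is negatively associated.}

\begin{lemma}\label{Lspin}
For $0<\beta\leq1$ the measure $\mu_x$ is negatively associated.
\end{lemma}

\begin{pf}
The distance in \eqref{mu} is $|x_j-x_k|$ if $s_j=s_k$, and $|x_j-\sigma x_k|$
otherwise. Hence
\begin{equation}\label{ising}
\mu_x(s)\;\propto\;\prod_{j<k}d_{jk}^{\,\beta s_js_k/2},\qquad
d_{jk}:=\frac{|x_j-x_k|}{|x_j-\sigma x_k|}.
\end{equation}
We check that these $d_{jk}$ have the form \eqref{dG}. Regard $\R$ and $\Sp^1$
as subsets of $\C$, with $\sigma$ the reflection in a line. In every case $H$
then lies in a half-plane or a hemisphere. Map this onto $\D$ by a M\"obius
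transformation or a stereographic projection, and let $u_j$ be the image of
$x_j$. The map turns $\sigma$ into $u\mapsto1/\bar u$ and preserves cross ratios
of distances. So
\[
d_{jk}^2=\frac{|x_j-x_k|\,|\sigma x_j-\sigma x_k|}
{|x_j-\sigma x_k|\,|\sigma x_j-x_k|}
=\left|\frac{u_j-u_k}{1-\bar u_ju_k}\right|^2 .
\]
Put $\epsilon_j=(1+s_j)/2$, so that
$s_js_k/2=2\epsilon_j\epsilon_k-\epsilon_j-\epsilon_k+1/2$. By \eqref{ising} the
generating polynomial of $\epsilon$ is a positive multiple of
\[
F(h_1z_1,\dots,h_mz_m),\qquad h_j=\prod_{k\neq j}d_{jk}^{-\beta},
\]
where $F$ is \eqref{F} with $\gamma=2\beta\leq2$. Theorem \ref{Tstable} and the
result just quoted finish the proof.
\end{pf}

The first consequence concerns the correlation functions. It is an analogue,
with the opposite sign, of the reflection inequalities of Schrader \cite{Sch}
and of Messager and Miracle-Sol\'e \cite{MMS} for Ising ferromagnets.

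\begin{theorem}\label{Trefl}
Let $0<\beta\leq1$ and $w\circ\sigma=w$. If $1\leq l<k\leq n$ and
$x_1,\dots,x_k$ are distinct points of $H$, then
\begin{equation}\label{refl}
\rho_k(x_1,\dots,x_k)\leq\rho_k(x_1,\dots,x_l,\sigma x_{l+1},\dots,\sigma x_k).
\end{equation}
The inequality is strict if $k=2$ and $w$ is everywhere positive.
\end{theorem}

\begin{pf}
Consider the events
\[
U=\{s_1=\dots=s_l=1\},\qquad V_\pm=\{s_{l+1}=\dots=s_k=\pm1\}.
\]
By \eqref{fold}, the left and right sides of \eqref{refl} are
\[
\frac{n!}{(n-k)!}\int_{H^{n-k}}M(x)\,\mu_x(U\cap V_\pm)\,dx_{k+1}\cdots dx_n
\]
with the upper and the lower sign respectively. Lemma \ref{Lspin} and
\eqref{flip} give
\[
\mu_x(U\cap V_+)\leq\mu_x(U)\mu_x(V_+)=\mu_x(U)\mu_x(V_-)\leq\mu_x(U\cap V_-),
\]
which proves \eqref{refl}.

Let $k=2$. Choose $x_3,\dots,x_n$ in turn, each sufficiently close to the
mirror. In this way every $d_{ij}$ other than $d_{12}$ can be made as near to
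$1$ as we please. The ratio $\mu_x(U\cap V_+)/\mu_x(U\cap V_-)$ is then near
$d_{12}^{\,\beta}<1$. So the inequality between the integrands is strict on a
nonempty open set.
\end{pf}

The second consequence concerns linear statistics. The polarization $g^H$ of a
function $g$ agrees with $g$ on the mirror, and is given elsewhere by
\begin{equation}
g^H(x):=\max(g(x),g(\sigma x)),\quad g^H(\sigma x):=\min(g(x),g(\sigma x)),
\quad x\in H .
\end{equation}

\begin{theorem}\label{Tpol}
Let $0<\beta\leq1$ and $w\circ\sigma=w$. For bounded measurable $g$ and convex
$\psi:\R\to\R$,
\begin{equation}\label{pol}
\E\,\psi(N(g^H))\leq\E\,\psi(N(g)).
\end{equation}
The same inequality holds conditionally on the folded positions $x\in H^n$.
\end{theorem}

\begin{pf}
By \eqref{fold} it is enough to prove the conditional statement. Fix $x\in H^n$
and write $g(x_j^{s_j})=a_j+v_js_j$. Then $g^H(x_j^{s_j})=a_j+|v_j|s_j$. Put
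\[
a=\sum_ja_j,\qquad Y_1=\sum_{v_j>0}v_js_j,\qquad Y_2=\sum_{v_j<0}|v_j|s_j,
\]
so that $N(g^H)=a+Y_1+Y_2$ and $N(g)=a+Y_1-Y_2$. Both have mean $a$. The
functions $Y_1,Y_2$ are nondecreasing and depend on disjoint sets of spins, and
$-Y_2$ has the same law as $Y_2$. By Lemma \ref{Lspin}, for all real $r,t$,
\begin{align*}
\mu_x(Y_1>r,\;Y_2>t-r)&\leq\mu_x(Y_1>r)\,\mu_x(Y_2>t-r)\\
&\leq\mu_x(Y_1>r,\;-Y_2>t-r).
\end{align*}
Integration over $r\in\R$ gives
\[
\langle(Y_1+Y_2-t)_+\rangle_x\leq\langle(Y_1-Y_2-t)_+\rangle_x .
\]
On the finitely many values which occur, $\psi(a+y)$ is an affine function of
$y$ plus a nonnegative combination of the functions $(y-t)_+$. The theorem
follows.
\end{pf}

\section{Monotonicity and symmetrization}

We begin with the pair correlation function. For $w=1$ on $\Sp^1$ or $\Sp^2$ it
depends only on the distance, and every mirror is at our disposal.

\begin{theorem}\label{Tpair}
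Let $X=\Sp^1$ or $\Sp^2$, $w=1$ and $0<\beta\leq1$. Then $\rho_2(x,y)$ is a
strictly increasing function of $|x-y|$.
\end{theorem}

\begin{pf}
Suppose $0<|x-y|<|x-y'|$, and let $\sigma$ be the reflection which exchanges $y$
and $y'$. Then $x$ and $y$ lie strictly on the same side of the mirror, so
Theorem \ref{Trefl} gives $\rho_2(x,y)<\rho_2(x,y')$. Finally
$\rho_2(x,x)=0<\rho_2(x,y)$.
\end{pf}

A Gaussian weight is not symmetric in a mirror which misses the origin. The
asymmetry acts on the spins as an external field, and this field can be produced
by distant frozen spins.

\begin{theorem}\label{Tgauss}
Let $0<\beta\leq1$ and $a,b>0$. If $X=\R$ and $w(x)=e^{-ax^2}$, then $\rho_1(x)$
is a nonincreasing function of $|x|$. If $X=\C$ and
$w(t+iv)=e^{-at^2-bv^2}$, then $\rho_1(t+iv)$ is nonincreasing in each of $|t|$
and $|v|$. In particular it is radially nonincreasing when $a=b$.
\end{theorem}

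\begin{pf}
We treat both cases together, with $v=0$ on the line. By symmetry it suffices to
show that $\rho_1(t+iv)\geq\rho_1(t'+iv)$ for $0\leq t<t'$. Let
\[
c=\frac{t+t'}2>0,\qquad H=\{\Re x<c\},\qquad x_1=t+iv,
\]
so that $\sigma x_1=t'+iv$. For $x_j\in H$ put $y_j=c-\Re x_j$. As a function of
$s_j$, the weight $w(x_j^{s_j})$ is proportional to $e^{\kappa y_js_j}$ with
$\kappa=2ac$. Hence $\rho_1(x_1)-\rho_1(\sigma x_1)$ is the integral over
$x_2,\dots,x_n\in H$ of a nonnegative function times
\begin{equation}\label{field}
\Big\langle s_1\exp\Big(\kappa\sum_{j=1}^ny_js_j\Big)\Big\rangle_x .
\end{equation}
We show that \eqref{field} is nonnegative for all distinct $x_1,\dots,x_n\in H$.

For a large integer $q$ put $R=\beta q/\kappa$, and adjoin the points
$x_{n+l}=c-R-l/q$, $1\leq l\leq q$. Consider the measure \eqref{mu} for all $n+q$
points, and let $V$ be the event that the $q$ new spins equal $-1$. The
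indicator of $V$ is nonincreasing and $s_1$ has mean zero. By Lemma \ref{Lspin},
the conditional mean of $s_1$ given $V$ is nonnegative. By \eqref{ising}, the
conditional law of $(s_1,\dots,s_n)$ is proportional to
\[
\mu_{(x_1,\dots,x_n)}(s)\,
\exp\Big(-\frac\beta2\sum_{j=1}^ns_j\sum_{l=1}^q\ln d_{j,n+l}\Big).
\]
Uniformly in $l$ we have $-\ln d_{j,n+l}=2y_j/R+O(R^{-2})$. So the exponent tends
to $\kappa\sum_jy_js_j$ as $q\to\infty$, and \eqref{field} is nonnegative.
\end{pf}

To pass from one reflection to the symmetric rearrangement we use the
polarization method of Baernstein and Taylor \cite{BT}. The next lemma is
standard, and we recall its proof.

\begin{lemma}\label{Lapprox}
Let $g$ be bounded and measurable on $\Sp^1$ or $\Sp^2$. Then $g^*$ is a limit in
$L^1$ of functions obtained from $g$ by finitely many polarizations.
\end{lemma}

\begin{pf}
Polarization preserves the distribution of a function, does not increase $L^1$
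distances and does not increase Lipschitz constants. Approximating $g$ by
Lipschitz functions and using the Arzel\`a--Ascoli theorem, we see that the
iterated polarizations of $g$ have a compact closure $\mathcal K$ in $L^1$. This
set is invariant under polarization, and its members have the distribution of
$g$.

Let $h\in\mathcal K$ maximize $\int_Xh(x)\,(x\cdot\pole)\,dx$. If $\pole\in H$,
then $x\cdot\pole>\sigma x\cdot\pole$ on $H$, so the integral is strictly larger
for $h^H$ unless $h^H=h$ almost everywhere. Hence $h^H=h$ for all such $H$. By
Fubini's theorem, $h(x)\geq h(y)$ for almost every pair with
$x\cdot\pole>y\cdot\pole$. Therefore $h=g^*$ almost everywhere.
\end{pf}

We can now solve the isoperimetric problem. On $\Sp^1$ a cap means an arc.

\begin{theorem}\label{Tsym}
Let $X=\Sp^1$ or $\Sp^2$, $w=1$ and $0<\beta\leq1$.

{\rm (i)} The inequality \eqref{cx} holds for every bounded measurable $g$. If
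$\psi$ is strictly convex, equality holds only when $g=g^*\circ\tau$ almost
everywhere for some isometry $\tau$ of $X$.

{\rm (ii)} The inequalities \eqref{gap} hold for every measurable $J$. Both are
strict unless $J$ is a cap up to a null set.
\end{theorem}

\begin{pf}
The density $\rho_1$ is constant and $\E|N(g)-N(h)|\leq\rho_1\int_X|g-h|\,dx$.
Since $\psi$ is locally Lipschitz, $\E\,\psi(N(h))$ is continuous in the $L^1$
norm on any uniformly bounded family of functions $h$. So \eqref{cx} follows
from Theorem \ref{Tpol} and Lemma \ref{Lapprox}. For $g=1_J$, the choices
$\psi(t)=(1-t)_+$ and $\psi(t)=t^2$ give \eqref{gap}.

Now suppose that $g$ is not of the form $g^*\circ\tau$. For a half $H$ put
$v=(g-g\circ\sigma)/2$ and
\[
H_+=\{x\in H:v(x)>0\},\qquad H_-=\{x\in H:v(x)<0\}.
\]
We claim that for some $H$ both sets have positive measure. If not, every
polarization of $g$ is $g$ or $g\circ\sigma$ almost everywhere, and each
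$g\circ\tau$ has the same property. All iterated polarizations of $g$ then lie
in the set of functions $g\circ\tau$, which is compact in $L^1$. By Lemma
\ref{Lapprox} so does $g^*$, contrary to our assumption.

Fix such an $H$. We have
\[
\E N(g)^2=\rho_1\int_Xg^2\,dx+\int_{X^2}g(x)g(y)\rho_2(x,y)\,dx\,dy .
\]
Folding the double integral onto $H^2$ gives
\[
\E N(g)^2-\E N(g^H)^2=8\int_{H_+}\!\int_{H_-}|v(x)v(y)|\,
[\rho_2(x,\sigma y)-\rho_2(x,y)]\,dy\,dx,
\]
which is positive by Theorem \ref{Trefl}. Since $(g^H)^*=g^*$, it follows that
$\E N(g^*)^2<\E N(g)^2$. Thus $N(g)$ and $N(g^*)$ have equal means and different
laws. So the continuous nonnegative function
\[
\varphi(t)=\E(N(g)-t)_+-\E(N(g^*)-t)_+
\]
is not identically zero. The difference of the two sides of \eqref{cx} is the
integral of $\varphi$ against the measure $\psi''$. This is positive when $\psi$
is strictly convex, which proves (i) and the statement about the variance.

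For the gap probability take $g=1_J$ and the same $H$, and let $J^H$ be the set
with indicator $g^H$. Suppose that the folded positions satisfy $x_1\in H_-$ and
$x_2,\dots,x_n\in H_+$, an event of positive probability. Then $J$ is empty
exactly when $s=(1,-1,\dots,-1)$, and $J^H$ is empty exactly when
$s=(-1,\dots,-1)$. By \eqref{ising}, the second configuration is less likely than
the first by the factor $\prod_{k>1}d_{1k}^{\,\beta}<1$. For all other folded
positions we use the conditional form of Theorem \ref{Tpol}. Together with
\eqref{gap} for $J^H$, this gives
\[
\Prob(N(J^*)=0)\leq\Prob(N(J^H)=0)<\Prob(N(J)=0),
\]
as required.
\end{pf}

\noindent
{\bf Remark 1.} Take $\psi=\exp$ and $g=\ln(f+\varepsilon)$, and let
$\varepsilon\to0$. We obtain
\begin{equation}
D_n[f^*]\leq D_n[f],\qquad0<\beta\leq1,
\end{equation}
for every bounded measurable $f\geq0$ on the circle or the sphere.

\medskip

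Next we let $n\to\infty$, with $w=1$ on $\Sp^d$, $d=1,2$. Identify the tangent
space at $\pole$ with $\R^d$. Let $\pi_n$ be the azimuthal projection about
$\pole$ which carries the measure $\rho_1dx$ to Lebesgue measure on a ball of
volume $n$. It takes caps centered at $\pole$ to balls centered at $0$. The
images of the gas under $\pi_n$ have density at most $1$, so they form a tight
sequence of point processes. We call any subsequential limit in law a bulk
limit. For $d=1$ there is only one, the $\mathrm{Sine}_\beta$ process scaled to
density $1$ \cite{KS,Nak,VV}.

\begin{theorem}\label{Tbulk}
Let $0<\beta\leq1$. Every bulk limit has a pair correlation function which is a
nondecreasing function of the distance. It satisfies \eqref{cx} for bounded
measurable $g\geq0$ of compact support, with $g^*$ the symmetric decreasing
rearrangement on $\R^d$. In particular intervals and discs minimize the gap
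probability and the number variance among bounded Borel sets of given measure.
\end{theorem}

\begin{pf}
Let $x_1,\dots,x_k$ be distinct points within angular distance $\pi/8$ of
$\pole$, where $k\geq2$, and let $y$ lie in the hemisphere centered at $-\pole$.
Every $x_j$ is nearer to $x_k$ than to $y$. Theorem \ref{Trefl}, for the
reflection which exchanges $x_k$ and $y$, gives
$\rho_k(x_1,\dots,x_k)\leq\rho_k(x_1,\dots,x_{k-1},y)$. Averaging over $y$ we
find
\begin{equation}\label{bound}
\rho_k(x_1,\dots,x_k)\leq2\rho_1\,\rho_{k-1}(x_1,\dots,x_{k-1})
\leq\dots\leq2^{k-1}\rho_1^k .
\end{equation}
So each moment of the number of projected particles in a bounded set stays
bounded as $n\to\infty$. Along the subsequence, therefore, the first two
factorial moment measures converge vaguely to those of the limit, and the limit
has density $1$.

Define $R_n$ by $\rho_2(x,y)=\rho_1^2\,R_n(\rho_1^{1/d}|x-y|)$. It is
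nondecreasing by Theorem \ref{Tpair}, and by \eqref{bound} it is at most $2$ on
any fixed interval once $n$ is large. By Helly's theorem a further subsequence
converges pointwise to a nondecreasing function $R$. For fixed $x,y\in\R^d$,
\[
\rho_1^{1/d}\,|\pi_n^{-1}x-\pi_n^{-1}y|\longrightarrow|x-y| .
\]
Hence the projected pair correlation functions converge to $R(|x-y|)$ almost
everywhere, and boundedly on bounded sets. This proves the first assertion.

If $g$ is continuous with compact support, the moment bounds show that
$\E(N(g\circ\pi_n)-t)_+$ converges to the corresponding quantity for the limit.
This extends to bounded measurable $g$ of compact support by approximation in
$L^1$, because all the densities are at most $1$. For $g\geq0$ and large $n$ we
have $(g\circ\pi_n)^*=g^*\circ\pi_n$. So Theorem \ref{Tsym} gives \eqref{cx} in
the limit for the functions $\psi(y)=(y-t)_+$. The two means are equal, and
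\eqref{cx} follows for every convex $\psi$.
\end{pf}

It remains to see what happens above $\beta=1$. Two or three particles are
enough.

\begin{lemma}\label{Lsharp}
Let $\beta>1$. For $X=\R$, $w=e^{-x^2/2}$ and $n=2$, the density has a strict
local minimum at $0$. For $X=\Sp^1$, $w=1$ and $n=3$, the pair correlation has a
strict local minimum at antipodal points, and there is a bounded $g\geq0$ with
$\operatorname{Var}N(g)<\operatorname{Var}N(g^*)$.
\end{lemma}

\begin{pf}
On the line,
\[
\rho_1(x)\;\propto\;e^{-x^2}\int_\R|y|^\beta e^{-y^2/2}\cosh(xy)\,dy
\;\propto\;1+\frac{\beta-1}2\,x^2+O(x^4).
\]
On the circle, with $a=\cos\theta$,
\[
\rho_2(e^{i\theta},e^{-i\theta})\;\propto\;(1-a^2)^{\beta/2}\Lambda(a),\qquad
\Lambda(a)=\int_0^{2\pi}|\cos\phi-a|^\beta d\phi .
\]
The function $\Lambda$ is even. Since $\beta>1$ and the zeros of the cosine are
simple, it is twice continuously differentiable near $0$. An integration by
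parts gives
\[
\Lambda''(0)=\beta(\beta-1)\int_0^{2\pi}|\cos\phi|^{\beta-2}d\phi
=\beta^2\Lambda(0).
\]
So $\rho_2$ is proportional to $1+\frac12\beta(\beta-1)a^2+o(a^2)$, and $a=0$ is
a strict local minimum.

Take $\pole=1$, and choose $0<\theta_1<\theta_2<\pi$ with
$\rho_2(1,e^{i\theta_1})>\rho_2(1,e^{i\theta_2})$. Let $J^*$ be the arc
$|\theta|<(\theta_1+\theta_2)/2$. Form $J$ from it by moving a short arc around
$e^{i\theta_1}$ to $e^{i\theta_2}$, so that
\[
\Delta:=\int_{J^*}\rho_2(1,y)\,dy-\int_J\rho_2(1,y)\,dy>0 .
\]
Let $I_\varepsilon$ be the arc of length $\varepsilon$ centered at $1$, and put
$g=1_J+t\varepsilon^{-1}1_{I_\varepsilon}$ with $t>0$. For small $\varepsilon$ we
have $g^*=1_{J^*}+t\varepsilon^{-1}1_{I_\varepsilon}$. As $\varepsilon\to0$,
\[
\operatorname{Var}N(g^*)-\operatorname{Var}N(g)\longrightarrow
\operatorname{Var}N(J^*)-\operatorname{Var}N(J)+2t\Delta,
\]
and the limit is positive when $t$ is large.
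\end{pf}

Theorems \ref{Tpair}, \ref{Tgauss} and \ref{Tsym} and Lemma \ref{Lsharp} combine
into the following statement.

\begin{theorem}\label{Tsummary}
For $\beta>0$, each of the following properties holds for all $n\geq2$ if and
only if $\beta\leq1$.
\begin{itemize}
\item[\rm(i)] In the circular $\beta$ ensemble, \eqref{cx} holds for every bounded
measurable $g$.
\item[\rm(ii)] In the circular $\beta$ ensemble, the pair correlation is a
nondecreasing function of the distance.
\item[\rm(iii)] In the Gaussian $\beta$ ensemble, the density is unimodal.
\end{itemize}
For $\beta\leq1$, properties {\rm(i)} and {\rm(ii)} also hold for the plasma on
the sphere, and the density of the plasma in the plane is radially
nonincreasing.
\end{theorem}

Two questions are not settled here. The test function in Lemma \ref{Lsharp}
takes three values, so the lemma says nothing against \eqref{gap} for $\beta>1$.
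We have not decided whether arcs minimize the gap probability of the circular
ensemble at every temperature.

The counterexamples are also one-dimensional. For the plasma on the sphere at
$\beta=2$, the pair correlation is proportional to $1-(1-|x-y|^2/4)^{n-1}$, which
is increasing, and \eqref{gap} holds by \cite{Ab2}. It is natural to expect the
same for $1<\beta<2$. Lemma \ref{Lspin} is false in that range, since it would
imply the monotonicity which Lemma \ref{Lsharp} rules out. A proof there will
need a different argument.

\end{document}
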